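\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb Z_{\ge0}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\qbin}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_{q}}
\DeclareMathOperator{\Stab}{Stab}
\title[Positivity of polynomial $q$-multinomial quotients]{Positivity of polynomial quotients of\\ $q$-multinomial by $q$-binomial coefficients}
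\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that dividing a $q$-multinomial coefficient by a $q$-binomial
coefficient of the same upper index never gives a polynomial with a negative
coefficient. Whenever the quotient is a polynomial, we realize it as the
Hilbert series of an Artinian weighted complete intersection. This extends
the theorem of Yang and Zhong on two $q$-binomial coefficients, and it fails
for trinomial divisors. It also proves the positivity conjecture of Warnaar
and Zudilin for all ratios with two $q$-factorials in the numerator, among
them the $q$-analogue of Chebyshev's ratio. The proof rests on an inequality
for the counting function of an arbitrary numerical semigroup. Using a zero
of the Riemann zeta function, we then show that the Warnaar--Zudilin
conjecture is false in general.
\end{abstract}
\maketitle

\section{Introduction}
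For an integer $m\ge0$ put $[m]!=\prod_{i=1}^m(1-q^i)/(1-q)$. If
$k_1,\ldots,k_s$ are nonnegative integers with sum $n$, the $q$-multinomial
coefficient is
\[
 \qbin{n}{k_1,\ldots,k_s}=\frac{[n]!}{[k_1]!\cdots[k_s]!},
\]
and $s=2$ gives the $q$-binomial coefficients. Gatzweiler and
Krattenthaler~\cite[Conjecture~1]{GK} predicted that $\qbin nk/\qbin n\ell$
has no negative coefficient whenever it is a polynomial, and they settled
several families of cases. Gatzweiler, Levic\'an-Santib\'a\~nez and
Yoshida~\cite{GLY} obtained the range $n\ge k^2$ from a semigroup criterion
for regular sequences. Yang and Zhong~\cite{YZ} then verified that criterion
in all cases, which proved the conjecture.

In~\cite{YZ} the weights and the degrees each form a single interval, without
repetitions. We replace the upper binomial coefficient by an arbitrary
multinomial coefficient. The weights may then have unbounded multiplicities,
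and the degrees may occupy two intervals. Throughout, $[u,v]$ and $(u,v]$
denote intervals of integers, and $\uplus$ is the union of multisets.

\begin{theorem}\label{thm:main}
Let $\ell,k_1,\ldots,k_s$ be nonnegative integers with
$\ell\le n=k_1+\cdots+k_s$. If
\[
 Q(q)=\qbin{n}{k_1,\ldots,k_s}\bigg/\qbin n\ell
     =\frac{[\ell]!\,[n-\ell]!}{[k_1]!\cdots[k_s]!}
\]
is a polynomial, then $Q(q)\in\NN[q]$. In fact, $Q(q)$ is then the Hilbert
series of an Artinian weighted complete intersection with weights
$[1,k_1]\uplus\cdots\uplus[1,k_s]$ and degrees $[1,\ell]\uplus[1,n-\ell]$.
This remains true after any common entries are cancelled from the two
multisets.
\end{theorem}

The case $s=2$ is~\cite[Theorem~1.1]{YZ}. The divisor cannot be generalized
in the same way, since
\[
 \qbin{8}{5,3}\bigg/\qbin{8}{6,1,1}=1-q+q^2.
\]

Theorem~\ref{thm:main} comes from an inequality in which $q$ does not appear.
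By a \emph{semigroup} we mean a subset $\Lambda\subseteq\NN$ that contains $0$
and is closed under addition. Its counting function is
$N(y)=|\Lambda\cap[1,y]|$. The next theorem says that an inequality with two
terms on its larger side holds for all semigroups once it holds for the
semigroups $d\NN$.

\begin{theorem}\label{thm:semigroup}
Let $a_1,a_2,b_1,\ldots,b_s$ be nonnegative integers such that
\begin{equation}\label{eq:D}
 \fl{a_1/d}+\fl{a_2/d}\ge\sum_{j=1}^s\fl{b_j/d}\qquad(d=1,2,\ldots).
\end{equation}
Then the counting function of every semigroup satisfies
\begin{equation}\label{eq:N}
 N(a_1)+N(a_2)\ge\sum_{j=1}^sN(b_j).
\end{equation}
\end{theorem}

We take a minimal counterexample, in which the generators are coprime and a
growth estimate of Dixmier applies. That estimate disposes of long intervals.
For short intervals we adapt two ideas of Yang and Zhong, namely translating
by a generator and locating a multiple of the largest generator. Two
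situations do not arise in their work and need further arguments: a small
generator may lie below the main interval of weights, and the required
multiples may be shared between two intervals of degrees.

These results bear on an older problem. Let $\ba=(a_i)$ and $\bb=(b_j)$ be
tuples of positive integers satisfying Landau's condition
\begin{equation}\label{eq:landau}
 \sum_i\fl{a_ix}\ge\sum_j\fl{b_jx}\qquad\text{for all real }x\ge0.
\end{equation}
Then $D(\ba,\bb;q)=\prod_i[a_i]!/\prod_j[b_j]!$ is a polynomial. Warnaar and
Zudilin~\cite[Conjecture~1]{WZ11} conjectured that its coefficients are
nonnegative. They proved this for the three two-parameter families in Bober's
classification~\cite{Bober}, and they checked $D(n\ba,n\bb;q)$ for his $52$
sporadic pairs and $n\le20$. Their recent account~\cite{WZ25} describes the
conjecture as open, with very few irreducible families settled.

\begin{corollary}\label{cor:WZ}
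The Warnaar--Zudilin conjecture holds whenever $\ba$ has at most two entries.
In particular,
\[
 \frac{[30n]!\,[n]!}{[15n]!\,[10n]!\,[6n]!}\in\NN[q]\qquad(n\ge1).
\]
\end{corollary}

This covers all dilates of $29$ of the $52$ sporadic pairs;
see~\cite[Theorem~1.1]{Sound} for the count. It also covers the two-parameter
families $B_\lambda$ and $C_\lambda$ of~\cite{WZ25} for every admissible
partition $\lambda$. Without a restriction on $\ba$, the conjecture fails.
Call a pair \emph{balanced} if $\sum a_i=\sum b_j$, and \emph{coprime} if its
entries have greatest common divisor $1$.

\begin{theorem}\label{thm:false}
There is a balanced coprime pair $(\ba,\bb)$ satisfying \eqref{eq:landau} such
that $D(n\ba,n\bb;q)$ has a negative coefficient for every sufficiently
large $n$.
\end{theorem}

Hence the stronger unimodality conjecture~\cite[Conjecture~5]{WZ25} is also
false, as is the eventual positivity asked for in the closing problem
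of~\cite{WZ25}. Our proof establishes existence and does not supply a small
explicit pair.

Section~\ref{sec:algebra} recalls the algebraic criterion.
Section~\ref{sec:cyclic} collects the estimates in cyclic groups, which
Section~\ref{sec:interval} uses to prove Theorems~\ref{thm:main}
and~\ref{thm:semigroup}. Section~\ref{sec:ratios} treats factorial ratios and
ends with a counterexample to a second conjecture of Gatzweiler and
Krattenthaler. Appendix~\ref{app:criterion} proves the criterion.

\section{Algebraic reduction}\label{sec:algebra}
Grade $R=\CC[x_1,\ldots,x_n]$ by positive integer weights $\deg x_i=w_i$. If
$f_1,\ldots,f_n$ is a homogeneous regular sequence of degrees
$v_1,\ldots,v_n$, we call $R/(f_1,\ldots,f_n)$ an \emph{Artinian weighted
complete intersection}. It has finite dimension, and
by~\cite[Corollary~3.3]{Stanley} its Hilbert series is
\begin{equation}\label{eq:hilb}
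 \prod_{i=1}^n\frac{1-q^{v_i}}{1-q^{w_i}}.
\end{equation}
So the existence of such a sequence places \eqref{eq:hilb} in $\NN[q]$. We
need the following criterion with repeated weights and degrees allowed.

\begin{proposition}[{\cite[Proposition~3.3]{GLY}}]\label{prop:ci}
Let $W$ and $V$ be multisets of positive integers of the same finite size.
Suppose that every semigroup contains at least as many entries of $V$ as of
$W$, counted with multiplicity. Then there is an Artinian weighted complete
intersection with weights $W$ and degrees $V$.
\end{proposition}

The authors of~\cite{GLY} trace the criterion to work of Iano-Fletcher and of
Pizzato, Sano and Tasin. Yang and Zhong~\cite[Section~2]{YZ} relate it to a
theorem of Bender and Spaenlehauer.

For the quotient in Theorem~\ref{thm:main}, put
\begin{equation}\label{eq:data}
 \begin{gathered}
 a_1=n-\ell,\qquad a_2=\ell,\qquad b_j=k_j,\\
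 V=[1,a_1]\uplus[1,a_2],\qquad W=[1,b_1]\uplus\cdots\uplus[1,b_s].
 \end{gathered}
\end{equation}
Then $Q(q)$ equals \eqref{eq:hilb}. The difference between the two sides of
\eqref{eq:D} is the multiplicity of the $d$th cyclotomic polynomial in $Q(q)$,
so $Q(q)$ is a polynomial exactly when \eqref{eq:D} holds. The two sides of
\eqref{eq:N} count the entries of $V$ and of $W$ in $\Lambda$. It therefore
remains to pass from \eqref{eq:D} to \eqref{eq:N}.

\section{Cyclic estimates}\label{sec:cyclic}
For a subset $C$ of a finite abelian group let $\Stab(C)=\{g:C+g=C\}$.
Kneser's theorem~\cite[Theorem~1]{DeVos} states that nonempty subsets $A,B$
satisfy
\begin{equation}\label{eq:kneser}
 |A+B|\ge|A+H|+|B+H|-|H|,\qquad H=\Stab(A+B).
\end{equation}

Fix a semigroup $\Lambda$, and write $\nu(P)=|\Lambda\cap P|$ for a finite set
$P\subseteq\ZZ$. Closure under addition gives
\begin{equation}\label{eq:shift}
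 \nu(P-\gamma)\le\nu(P)\qquad(\gamma\in\Lambda).
\end{equation}
For a positive $m\in\Lambda$ and $y\ge0$, let $A_m(y)\subseteq\ZZ/m\ZZ$ be the
set of residues of $\Lambda\cap[0,y]$. These sets contain $0$, increase with
$y$, and satisfy $A_m(y)+A_m(y')\subseteq A_m(y+y')$.

\begin{lemma}[Counting by residues]\label{lem:window}
\leavevmode
\begin{enumerate}
\item[(a)] Every integer $z>y-m$ with residue in $A_m(y)$ lies in $\Lambda$.
Hence $\nu((y-m,y])=|A_m(y)|$, and in particular $|A_m(m)|=N(m)$.
\item[(b)] Every finite interval $P$ of positive integers satisfies
$\nu(P)\ge N(|P|)$. Hence $N(y+y')\ge N(y)+N(y')$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), choose $\gamma\in\Lambda\cap[0,y]$ congruent to $z$. Then $z-\gamma$
is a multiple of $m$ greater than $-m$, so it is nonnegative and
$z\in\Lambda$. In (b) we may assume $N(|P|)>0$. Let $m$ be the largest element
of $\Lambda\cap[1,|P|]$. Then
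$\nu(P)\ge|A_m(\max P)|\ge|A_m(m)|=N(|P|)$.
\end{proof}

From here to the end of Section~\ref{sec:two} we fix a positive $M\in\Lambda$,
put $S=\Lambda\cap[1,M]$, and assume that
\begin{equation}\label{eq:standing}
 S\text{ generates }\Lambda,\qquad \gcd S=1,\qquad
 \text{some integer greater than $M$ is not in }\Lambda.
\end{equation}
Write $t=|S|$ and $\alpha=\min S$. Then $t\ge2$. For each positive
$m\in\Lambda$, the set $A=A_m(M)$ generates $\ZZ/m\ZZ$, and it is a proper
subset by Lemma~\ref{lem:window}(a). It is therefore not closed under
addition, so
\begin{equation}\label{eq:strict}
 |A+A|>|A|.
\end{equation}
Call a finite interval \emph{admissible} if its members exceed $M$ and it is
not contained in $\Lambda$.

The next estimate is due to Dixmier~\cite{Dixmier}. We give a short proof in
the manner of Lev and Smeliansky~\cite{LS}.

\begin{lemma}[Growth]\label{lem:growth}
If $h\ge1$ is an integer, $y\ge hM$ and $(y-M,y]\not\subseteq\Lambda$, then
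\[
 \nu((y-M,y])\ge h(t-1)+1.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:window}(a) and induction from $|A_M(0)|=1$, it suffices to
show that
\[
 |A_M(z+M)|\ge\min\{M,\ |A_M(z)|+t-1\}\qquad(z\ge0).
\]
Put $A=A_M(z)$ and $B=A_M(M)$, so that $|B|=t$ and $A+B\subseteq A_M(z+M)$.
We may assume $A+B\ne\ZZ/M\ZZ$. Let $H=\Stab(A+B)$ and $d=M/|H|$. The set
$A+H$ lies in $A+B$, so it is proper, and it cannot be invariant under
addition of the generating set $B$. Hence there are $H$-cosets $K_1$ meeting
$A$ and $K_2$ meeting $B$ such that $K_1+K_2$ is disjoint from $A$.

Let $x_i$ be the least element of $\Lambda$ with residue in $K_i$. Then
$x_1\le z$, $x_2\le M$ and $x_1+x_2>z$. Each $K_i$ is a residue class modulo
$d$, so
\[
 |A\cap K_1|+|B\cap K_2|
 \le\Bigl\lfloor\frac{z-x_1}{d}\Bigr\rfloor
   +\Bigl\lfloor\frac{M-x_2}{d}\Bigr\rfloor+2\le|H|+1.
\]
It follows that $|A+H|+|B+H|\ge|A|+|B|+|H|-1$. Now \eqref{eq:kneser} gives
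$|A+B|\ge|A|+t-1$.
\end{proof}

\subsection{Using a small generator}
Part (a) of the next lemma is a version of~\cite[Lemma~3.3]{YZ}.

\begin{lemma}\label{lem:translation}
Let $I=(x-r,x]$ be admissible, with $r<M$ and $x\ge2M$.
\begin{enumerate}
\item[(a)] If $\Lambda$ meets $[M-r,r]$, then $\nu(I)\ge t$.
\item[(b)] If $I$ contains a multiple of $M$, then $\nu(I)\ge N(r)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\gamma\in\Lambda\cap[M-r,r]$, the intervals $I$ and $I-\gamma$ cover
$(x-M,x]$. Lemma~\ref{lem:growth} and \eqref{eq:shift} give
$2\nu(I)\ge2t-1$, which proves (a).

Part (b) is clear if $N(r)=0$. Otherwise let $m$ be the largest element of
$\Lambda\cap[1,r]$, and put $A=A_m(M)$. By \eqref{eq:strict},
\[
 \nu(I)\ge|A_m(x)|\ge|A+A|>|A|\ge N(m)=N(r).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:small}
Let $m\in\Lambda$ and $0<m\le\ell<M$, and put $J=(\ell,M]$. If $I$ is
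admissible, $\max I\ge2M$ and $|I|\ge|J|+m$, then
\[
 \nu(I)\ge\nu(J)+N(m).
\]
\end{lemma}
\begin{proof}
Put $A=A_m(M)$, so that $|A|\ge N(m)$. For an interval $P$, let $f(P)$ count
the members of $P$ with residue in $A$. Let $I_0$ consist of the first $|J|$
members of $I$, and put $\Delta=f(J)-f(I_0)$. We have $\nu(J)\le f(J)$.
Lemma~\ref{lem:window}(a) gives $\nu(I_0)\ge f(I_0)$, and it shows that the
last $m$ members of $I$ include at least $|A+A|$ elements of $\Lambda$. Thus
\[
 \nu(I)\ge\nu(J)+|A+A|-\Delta,
\]
and it is enough to prove
\begin{equation}\label{eq:goal}
 |A+A|-\Delta\ge N(m).
\end{equation}

Set $H=\Stab(A+A)$, $h=|H|$, $\mu=|A+H|/h$ and $e=\mu h-|A|$. By
\eqref{eq:kneser},
\[
 |A+A|\ge|A|+(\mu-1)h+e.
\]
The intervals $J$ and $I_0$ have equal length, so the numbers of their members
in any one residue class differ by at most $1$. The set $A$ is obtained from
$\mu$ classes modulo $m/h$ by deleting $e$ classes modulo $m$. Hence
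$\Delta\le\mu+e$.

If $\mu=1$, then $A\subseteq H$, so $H$ is the whole group and the bound
improves to $\Delta\le e$. If $\mu\ge2$ and $h\ge2$, then $(\mu-1)h\ge\mu$. In
both cases $|A+A|-\Delta\ge|A|$, which gives \eqref{eq:goal}.

Finally let $h=1$. Then $|A+A|\ge2|A|-1$ and $\Delta\le|A|$. If $M<2m$, the
interval $J$ contains no multiple of $m$. Since $0\in A$, this gives
$\Delta\le|A|-1$. If $M\ge2m$, then $A$ contains $A_m(m)+A_m(m)$, so
\eqref{eq:strict} rules out $A=A_m(m)$ and we have $|A|\ge N(m)+1$. Either
improvement gives \eqref{eq:goal}.
\end{proof}

\section{The semigroup inequality and positivity}\label{sec:interval}
\subsection{Generators of short span}
Put $w=M-\alpha$, so that $w\ge t-1\ge1$. The bound $p\ge E$ in the following
proof is that of Yang and Zhong~\cite[Lemma~4.1]{YZ}.

\begin{lemma}\label{lem:one}
Let $I$ be an admissible interval of length $r$, where $w<r<\alpha$. If every
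integer in $[\alpha,M]$ has a multiple in $I$, then $\nu(I)\ge t$.
\end{lemma}
\begin{proof}
Let $pM\in I$, so that $p\ge2$, and put $z=pM-\min I$. If $z\ge w$, then $I$
contains $(p-1)M+S$ and we are done. Assume $z<w$. Then $E=M-r$ satisfies
$E\ge w+1\ge z+2$.

Put $j=\fl{z/p}+1\le w$. The integer $M-j$ lies in $[\alpha,M]$, and
$p(M-j)<\min I$. Therefore $(p+1)(M-j)\le\max I=pM-z+r-1$, and so
\[
 E\le(pj-z)+(j-1)\le p+\frac{E-2}{p}.
\]
This says $p(E-p)\le E-2$. If $E>p$, we would have $p(E-p)\ge E-1$. Hence
$p\ge E$.

Apply Lemma~\ref{lem:growth} with $y=\max I$, and discard the $E$ integers of
$(y-M,y]$ outside $I$. This gives
\begin{equation}\label{eq:count}
 \nu(I)\ge p(t-1)+1-E.
\end{equation}
For $t\ge3$ the right side is at least $p(t-2)+1\ge2t-3\ge t$. For $t=2$ we
have $S=\{\alpha,M\}$. Either the multiple of $\alpha$ in $I$ differs from
$pM$, and we are done, or $\alpha$ divides $p$. In the latter case
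\eqref{eq:count} gives $\nu(I)\ge\alpha+1-E=r-w+1\ge2$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $I,I'$ be admissible intervals whose lengths lie strictly between $w$ and
$\alpha$. If every integer in $[\alpha,M]$ has a multiple in $I\cup I'$, then
$\nu(I)+\nu(I')\ge t$.
\end{lemma}
\begin{proof}
For $p\ge1$ put $B_p=[p\alpha,pM]$. The semigroup contains $pM$ and the
integers
\[
 \sigma+jM+(p-1-j)\alpha=(p-1)\alpha+\sigma+jw
 \qquad(\sigma\in S\setminus\{M\},\ 0\le j<p).
\]
These are all the members of $B_p$ in $t-1$ residue classes modulo $w$. So any
$w$ consecutive members of $B_p$ include at least $t-1$ elements of $\Lambda$.
An interval of length greater than $w$ that meets $B_p$ either contains an
endpoint of $B_p$ or lies inside it. In both cases it meets $\Lambda$.

If one of $I,I'$ meets no $B_p$, then Lemma~\ref{lem:one} applies to the other.
We may thus assume that both meet $\Lambda$. One of them, say $I$, contains a
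multiple $pd$ of $d=\alpha+\fl{w/2}$, and $p\ge2$. Every integer within
distance $w-1$ of $pd$ belongs to $B_p$. Hence $I$ contains $w$ consecutive
members of $B_p$, and $\nu(I)+\nu(I')\ge(t-1)+1$.
\end{proof}

\subsection{Two short intervals}\label{sec:two}
\begin{proposition}\label{prop:two}
Let $I,I'$ be admissible intervals of lengths $r,r'<M$, and let $c\in\Lambda$
satisfy $r+r'\ge M+c$. If every integer in $[\alpha,M]$ has a multiple in
$I\cup I'$, then
\[
 \nu(I)+\nu(I')\ge t+N(c).
\]
\end{proposition}
\begin{proof}
Assume $r\ge r'$ and put $\delta=M-r$. Then $\delta+c\le r'\le r$.

First suppose that $\Lambda$ meets $[\delta,r]$, and let $\gamma$ be its least
element there. If $\max I\ge2M$, then $\nu(I)\ge t$ by
Lemma~\ref{lem:translation}(a), and $\nu(I')\ge N(c)$ by
Lemma~\ref{lem:window}(b). Otherwise $I=(M+u,M+v]$ with $u\ge0$ and
$v=u+r<M$. In particular $u<\delta\le\gamma\le v$. Consider the two subsets
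\[
 \gamma+(\Lambda\cap(v,M]),\qquad M+(\Lambda\cap(\gamma,v])
\]
of $\Lambda$. As $\delta+v=M+u$, the first lies in $(M+u,M+\gamma]$. The
second lies in $(M+\gamma,M+v]$. They are therefore disjoint subsets of $I$,
and
\[
 \nu(I)\ge t-N(\gamma)\ge t-N(\delta)-1.
\]
Since $I$ contains no multiple of $M$, the interval $I'$ contains one.
Lemmas~\ref{lem:translation}(b) and~\ref{lem:window}(b) give
$\nu(I')\ge N(\delta)+N(c)+1$. Adding the two bounds settles this case.

Now suppose that $\Lambda$ misses $[\delta,r]$. Then $c=0$, because otherwise
$[\delta,\delta+c]$ would contain a multiple of $c$. If $\alpha>r$, then
$w<\delta\le r'\le r<\alpha$, and Lemma~\ref{lem:two} applies.

There remains the case $\alpha<\delta$, in which both lengths exceed $\alpha$.
We no longer need $r\ge r'$, so we relabel the intervals to have
$\max I\ge2M$. Split $(M,2M]$ into $P'=(M,2M-r]$ and $P=(2M-r,2M]$. Then
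\[
 |P|\le|I|,\quad \max P\le\max I,\qquad
 |P'|\le|I'|,\quad \max P'\le\max I'.
\]
Choose the largest $j\ge0$ with $\max P\le\max I-j\alpha$. The translates
$I-j\alpha$ and $I-(j+1)\alpha$ overlap and together cover $P$. So
$\nu(P)\le2\nu(I)$ by \eqref{eq:shift}, and likewise $\nu(P')\le2\nu(I')$. By
\eqref{eq:standing}, the interval $(M,2M]$ is not contained in $\Lambda$.
Lemma~\ref{lem:growth} now gives $2\nu(I)+2\nu(I')\ge2t-1$, as required.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{thm:semigroup}]
Suppose that the theorem is false, and choose a counterexample with
$a_1+a_2+\sum b_j$ least. Arrange that $a_1\ge a_2$ and
$b_1\ge b_2\ge\cdots$, appending zeros so that $s\ge3$. We have $b_1>0$, and
\eqref{eq:D} at $d=b_1$ gives $a_1\ge b_1$.

\emph{Step 1: normalization.} For $z\ge1$ let
$\varepsilon(z)=\#\{j:b_j\ge z\}-\#\{i:a_i\ge z\}$. The failure of
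\eqref{eq:N} means that the sum of $\varepsilon$ over $\Lambda\setminus\{0\}$
is positive. The set on which $\varepsilon$ is positive is
\[
 U=[1,b_3]\cup(a_2,b_2].
\]
Replacing $\Lambda$ by the semigroup generated by $\Lambda\cap U$ removes only
nonpositive terms from the sum. We may therefore assume that the nonempty set
$\Lambda\cap U$ generates $\Lambda$.

If $g=\gcd\Lambda>1$, then $\Lambda/g$ and the integers $\fl{a_i/g}$,
$\fl{b_j/g}$ form a smaller counterexample. If $b_j\notin\Lambda$, lowering
$b_j$ by $1$ gives a smaller counterexample. Hence $\gcd\Lambda=1$ and every
$b_j$ lies in $\Lambda$.

Put $I=(b_1,a_1]$, and define an interval $I'$ and a list
$c_1\ge c_2\ge\cdots$ as follows:
\[
\begin{array}{lll}
 \text{Case A } (a_2<b_2):& I'=(0,a_2],& (c_1,c_2,\ldots)=(b_2,\ldots,b_s);\\[2pt]
 \text{Case B } (a_2\ge b_2):& I'=(b_2,a_2],& (c_1,c_2,\ldots)=(b_3,\ldots,b_s).
\end{array}
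\]
In both cases $M=c_1$ is the largest element of $U$, and $M\in\Lambda$. Write
$r=|I|$, $r'=|I'|$ and $t=N(M)$. Our assumptions become
\begin{gather}
 |I\cap d\ZZ|+|I'\cap d\ZZ|\ge\sum_j\fl{c_j/d}\qquad(d\ge1),\label{eq:DI}\\
 \nu(I)+\nu(I')<\sum_jN(c_j).\label{eq:fail}
\end{gather}
In particular $\sum c_j\le r+r'$. If $I\subseteq\Lambda$, then
Lemma~\ref{lem:window}(b) gives
\[
 \sum_jN(c_j)\le N(r+r')\le r+N(r')\le\nu(I)+\nu(I'),
\]
contrary to \eqref{eq:fail}. The same argument excludes $I'\subseteq\Lambda$.
Since $b_1\ge b_2\ge M$, the conditions \eqref{eq:standing} hold and $I$ is
admissible. In Case B the interval $I'$ is admissible too, while in Case A we
have $r'<M$.

\emph{Step 2: both intervals are shorter than $M$.} Put
$n_0=\fl{r/M}+\fl{r'/M}$ and suppose $n_0\ge1$. Let $n_1\ge1$ be the number of
$c_j$ equal to $M$, and let $c$ be the sum of the others. Remove a total of
$k=\min\{n_0,n_1\}$ blocks of $M$ consecutive integers from the left ends of
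$I$ and $I'$. Call the remaining intervals $R$ and $R'$.

Each block contains at least $t$ elements of $\Lambda$. An interval that loses
a block is admissible. Its first block is not contained in $\Lambda$, since
adding multiples of $M$ would then put the whole interval in $\Lambda$. By
Lemma~\ref{lem:growth}, that block contains at least $2t-1$ elements of
$\Lambda$. Hence
\begin{equation}\label{eq:peel}
 \nu(I)+\nu(I')\ge kt+(t-1)+\nu(R)+\nu(R').
\end{equation}

Suppose $k=n_1$, so that $c\le|R|+|R'|$. Go through the $c_j<M$, assigning
them to $R$ as long as their total is at most $|R|$. Discard the first one
that does not fit, if there is one. The rest have total at most $|R'|$. The
discarded term has $N(c_j)\le t-1$, so Lemma~\ref{lem:window}(b) and
\eqref{eq:peel} contradict \eqref{eq:fail}.

Suppose instead that $k=n_0<n_1$. Then $|R|,|R'|<M$ and
$(n_1-n_0)M+c\le|R|+|R'|$. It follows that $n_1=n_0+1$ and
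$c<\min\{|R|,|R'|\}$. By \eqref{eq:DI} at $d=M$, one of $R,R'$ contains a
multiple of $M$. The other contains at least $N(c)$ elements of $\Lambda$. The
right side of \eqref{eq:peel} is thus at least $n_1t+N(c)$, which again
contradicts \eqref{eq:fail}.

\emph{Step 3: the short cases.} We now have $r,r'<M$. The sum
$c=\sum_{j\ge2}c_j$ belongs to $\Lambda$, and
\[
 r+r'\ge M+c,\qquad \nu(I)+\nu(I')<t+N(c).
\]
By \eqref{eq:DI}, every integer in $[1,M]$ has a multiple in $I\cup I'$. In
Case B this contradicts Proposition~\ref{prop:two}.

In Case A put $\ell=a_2=r'$ and $J=(\ell,M]$. Then $t=\nu(I')+\nu(J)$, so
\[
 r\ge|J|+c,\qquad \nu(I)<\nu(J)+N(c).
\]
No member of $J$ has a multiple in $I'$, so each has one in $I$. In particular
$\max I\ge2M$. If $c>0$, then $\ell\ge M+c-r>c$, and Lemma~\ref{lem:small}
with $m=c$ gives a contradiction.

If $c=0$, then $b_3=0$ and $U=J$. Therefore $\alpha>\ell\ge M-r$ and
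$\nu(J)=t$. When $\alpha\le r$, Lemma~\ref{lem:translation}(a) gives
$\nu(I)\ge t$. When $\alpha>r$, we have $M-\alpha<r<\alpha$, and
Lemma~\ref{lem:one} gives the same bound. Both contradict $\nu(I)<\nu(J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the data \eqref{eq:data}. Since $Q(q)$ is a polynomial, \eqref{eq:D}
holds. By Theorem~\ref{thm:semigroup}, every semigroup contains at least as
many entries of $V$ as of $W$. Cancelling a common entry affects neither this
property nor the product \eqref{eq:hilb}. Proposition~\ref{prop:ci} now gives
both assertions.
\end{proof}

\section{Factorial ratios}\label{sec:ratios}
\begin{proof}[Proof of Corollary~\ref{cor:WZ}]
Put $a_2=0$ if $\ba$ has one entry. Condition \eqref{eq:landau} at $x=1$ gives
$a_1+a_2\ge\sum b_j$. Append entries $1$ to $\bb$ until equality holds. This
leaves the polynomial $D(\ba,\bb;q)$ unchanged and puts it in the form of
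Theorem~\ref{thm:main}.
\end{proof}

\subsection{Failure of the general conjecture}
Fix a zero $\rho$ of the Riemann zeta function with
$\operatorname{Re}\rho=1/2$, and write $\{u\}=u-\fl u$. We use the classical
identity~\cite[\S2.1]{Titchmarsh}
\begin{equation}\label{eq:mellin}
 \int_0^\infty\{u\}u^{-z-1}\,du=-\frac{\zeta(z)}{z}
 \qquad(0<\operatorname{Re}z<1).
\end{equation}
It also underlies the Nyman--Beurling criterion for the Riemann hypothesis,
whose connection with factorial ratios is described in~\cite{Bober}. Here we
need only one zero, and no unproved hypothesis is involved.

\begin{lemma}\label{lem:zero}
There is a constant $C\ge4$ such that
\[
 \Bigl|\sum_{k\ge1}\{kx\}k^{-\rho-1}\Bigr|\le Cx\qquad(0<x<1).
\]
\end{lemma}
\begin{proof}
Put $g(u)=\{ux\}u^{-\rho-1}$. By \eqref{eq:mellin}, $\int_0^\infty g=0$, so
\[
 \int_1^\infty g=-\int_0^1g=-\frac{x}{1-\rho}.
\]
The sum $\sum_{k\ge1}g(k)$ differs from $\int_1^\infty g$ by at most the total
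variation of $g$ on $u\ge1$. The jumps of $g$ occur at $u=j/x$ for $j\ge1$ and
have sizes $(x/j)^{3/2}$. Between them, $\{ux\}\le ux$ gives
$|g'(u)|\le(1+|\rho+1|)\,x\,u^{-3/2}$. The total variation is therefore
$O(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
We construct a ratio whose large dilates take a value below $1$ at some point
$0<q<1$.

\emph{Step 1: choice of a scale.} Put
\[
 \Phi(y)=-\int_0^y\log(1-e^{-u})\,du,\qquad
 L(\tau)=\sum_{k\ge1}\Phi(k\tau)k^{-\rho-1}\qquad(\tau>0).
\]
The function $\Phi$ is concave and bounded, with $\Phi(0)=0$ and
$\Phi(y)=O(y\log(1/y))$ as $y\to0$. Hence $\Phi(y)y^{-3/2}$ is decreasing and
integrable on $y>0$. Now $\tau^{-\rho}L(\tau)$ is a Riemann sum for
$\Phi(y)y^{-\rho-1}$ with mesh $\tau$. Dominated convergence and integration
by parts give
\[
 \lim_{\tau\to0}\tau^{-\rho}L(\tau)
 =\frac1\rho\int_0^\infty\sum_{j\ge1}\frac{e^{-jy}}{j}\,y^{-\rho}\,dy
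 =\frac{\Gamma(1-\rho)\,\zeta(2-\rho)}{\rho}.
\]
This is nonzero, since $\operatorname{Re}(2-\rho)>1$. So $|L(\tau)|$ has order
$\tau^{1/2}$, whereas $\Phi(\tau)=o(\tau^{1/2})$. Fix $\tau>0$ and
$\omega\in\CC$ with $|\omega|=1$ such that
\begin{equation}\label{eq:tau}
 \omega L(\tau)=|L(\tau)|>2C\Phi(\tau).
\end{equation}

\emph{Step 2: a nonnegative step function.} Let $K=2^p$ with $p\ge1$. For a
real vector $y=(y_k)_{k=1}^K$ define
\[
 G(y)=\sum_{k=1}^Kk^{-\rho-1}\Bigl(y_k-\frac kKy_K\Bigr),\qquad
 P(y)=\frac{y_K}{K}-y_1,\qquad
 B(y)=\sum_{j=1}^p(y_{2^j}-2y_{2^{j-1}}),
\]
and define real numbers $c_1,\ldots,c_K$ by
\[
 \sum_{k=1}^Kc_ky_k=\operatorname{Re}(\omega G(y))+2CP(y)+CK^{-1/2}B(y).
\]
We claim that
\begin{equation}\label{eq:cone}
 \sum_{k=1}^Kkc_k=0,\qquad \sum_{k=1}^Kc_k\fl{kx}\ge0\quad(0\le x<1).
\end{equation}
The equation holds because $G$, $P$ and $B$ vanish at $y_k=k$. For the
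inequality take $y_k=\fl{kx}$. If $x<1/K$, then $y=0$. If $1/K\le x<1$, then
$P(y)=\fl{Kx}/K\ge x/2$. Also $B(y)$ is the sum of the first $p$ binary digits
of $x$, so $B(y)\ge1$. Finally, replacing $\fl{kx}$ by $-\{kx\}$ does not
change $G$, so Lemma~\ref{lem:zero} gives
\[
 |G(y)|\le Cx+\sum_{k>K}k^{-3/2}+\frac1K\sum_{k\le K}k^{-1/2}
 \le Cx+4K^{-1/2}.
\]
Since $C\ge4$, these three bounds prove \eqref{eq:cone}.

\emph{Step 3: integer exponents.} Take $y_k=\Phi(k\tau)$, a bounded sequence.
As $p\to\infty$, we have $G(y)\to L(\tau)$, $P(y)\to-\Phi(\tau)$ and
$K^{-1/2}B(y)\to0$. By \eqref{eq:tau}, we can fix $p$ so large that
\begin{equation}\label{eq:positive}
 \sum_{k=1}^Kc_k\Phi(k\tau)>0.
\end{equation}
Only finitely many vectors $(\fl{kx})_{k\le K}$ occur for $0\le x<1$. Thus
\eqref{eq:cone} defines a rational polyhedral cone, which is generated by
finitely many integer vectors. One of these generators must satisfy
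\eqref{eq:positive}, so we may assume that the $c_k$ are integers.

Let $\ba$ contain $c_k$ copies of $k$ when $c_k>0$, and let $\bb$ contain
$-c_k$ copies of $k$ when $c_k<0$. This pair is balanced. Its step function
$\sum c_k\fl{kx}$ therefore has period $1$, and \eqref{eq:landau} follows from
\eqref{eq:cone}. Dividing all entries by their greatest common divisor, and
multiplying $\tau$ by it, makes the pair coprime while preserving
\eqref{eq:landau} and \eqref{eq:positive}.

\emph{Step 4: evaluation.} Put $q_n=e^{-\tau/n}$. The powers of $1-q$ cancel
in a balanced ratio, so
\[
 \frac\tau n\log D(n\ba,n\bb;q_n)
 =\sum_kc_k\,\frac\tau n\sum_{i=1}^{kn}\log(1-e^{-i\tau/n})
 \longrightarrow-\sum_kc_k\Phi(k\tau)<0.
\]
Thus $D(n\ba,n\bb;q_n)<1$ for all large $n$. This polynomial has constant term
$1$ and $q_n>0$, so it has a negative coefficient.
\end{proof}

\begin{remark}
We have not determined the least length of $\ba$ for which the conjecture
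fails. Corollary~\ref{cor:WZ} shows that it is at least $3$. The dilates of
the $23$ sporadic pairs in which $\ba$ has three or four entries are not
treated here.
\end{remark}

\subsection{Translated weights}
In the quotient of two $q$-binomial coefficients, the degrees are a translate
of the weights. This suggests another extension, which is recorded
in~\cite[Conjecture~1.3]{GLY} and attributed there to~\cite[Conjecture~4]{GK}.
It asserts that if $W$ is a multiset in $[1,n]$ and $m\ge n$, then
$\prod_{w\in W}(1-q^{m+w})/(1-q^w)$ has nonnegative coefficients whenever it
is a polynomial. This extension is false.

\begin{example}
Take $W=\{3,14,18,20\}$, $n=20$ and $m=22$. The product is
\[
 \frac{(1-q^{25})(1-q^{36})(1-q^{40})(1-q^{42})}
      {(1-q^{3})(1-q^{14})(1-q^{18})(1-q^{20})}
 =(1+q^{18})(1+q^{20})\,\frac{(1-q^{25})(1-q^{42})}{(1-q^3)(1-q^{14})}.
\]
It is a polynomial, because $3$ and $14$ are coprime divisors of $42$. None of
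$25$, $25-14$, $25-18$, $25-20$ is divisible by $3$, so $25$ is not a sum of
members of $W$. The coefficient of $q^{25}$ is therefore $-1$.
\end{example}

The set $W$ is not symmetric, so the example does not affect Stanton's
conjecture as stated in~\cite[Conjecture~1.1]{GLY}.

\appendix
\section{The semigroup criterion with multiplicities}\label{app:criterion}
The argument below is the dimension count of~\cite{GLY}
and~\cite[Appendix~A]{YZ}.

\begin{proof}[Proof of Proposition~\ref{prop:ci}]
List the entries of $W$ and $V$ as $w_1,\ldots,w_n$ and $v_1,\ldots,v_n$. The
case $n=0$ is trivial. Let $\mathcal P$ be the vector space of tuples
$f=(f_1,\ldots,f_n)$ with $f_j\in R$ homogeneous of degree $v_j$. For a
nonempty $T\subseteq[1,n]$, let $O_T$ be the torus of points in $\CC^n$ with
support $T$. Let $e_T$ be the number of indices $j$ for which $v_j$ lies in the
semigroup generated by the $w_i$ with $i\in T$. By hypothesis $e_T\ge|T|$.

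At a point $x\in O_T$, some monomial of degree $v_j$ is nonzero exactly when
$j$ is one of these indices. So $f(x)=0$ imposes $e_T$ independent linear
conditions on $f$. Consequently
\[
 Z_T=\{(f,x)\in\mathcal P\times O_T:f(x)=0\}
\]
has dimension $\dim\mathcal P-e_T+|T|\le\dim\mathcal P$. Each fibre of
$Z_T\to\mathcal P$ is a union of one-dimensional orbits of the action
$x_i\mapsto\lambda^{w_i}x_i$ of $\CC^*$. The image of $Z_T$ therefore has
dimension less than $\dim\mathcal P$.

Choose $f$ outside these finitely many images. The forms $f_1,\ldots,f_n$
vanish simultaneously only at the origin, so they are a homogeneous system of
parameters. As $R$ is Cohen--Macaulay, they form a regular sequence.
\end{proof}

\end{document}
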